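# Power and Limits of Linear Programming based Converses for Broadcast Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear programming (LP) approach to converses relaxes the search for an optimal code to a linear program and bounds its value by duality. It is asymptotically tight for point-to-point channel coding, and it has been proposed as a general method for networks. We study how much it can prove for discrete memoryless broadcast networks with arbitrary message demands. At blocklength $n$, the first $o(n^2/\log n)$ levels of the lift-and-project hierarchy yield exactly Sato's outer bound, for every such network. No LP relaxation of polynomial size does better uniformly over the labelling of messages and outputs. In contrast, $O(n^3)$ levels exclude any given rate outside the capacity region of the binary symmetric and erasure broadcast channels, with any number of receivers. For deterministic networks, all subexponential levels yield exactly the cut-set bound, and any LP relaxation that improves on it has doubly exponential size. As a result the method fails for the Blackwell channel with a common message, and it can overestimate capacity by an unbounded factor.

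**Index Terms:** Converses, broadcast channel, linear programming relaxation, lift-and-project, non-signaling codes, extension complexity.

## I. Introduction

Coding for a broadcast network with $K$ receivers at blocklength $n$ is the optimization problem

$$
\mathrm{BC}\qquad \min_{f,g_1,\dots,g_K}\ \Pr\big[g_j(Y_j)\ne m^{(j)}\text{ for some }j\big]\quad\text{s.t.}\quad (Y_1,\dots,Y_K)\sim W^n(\cdot\,|f(m)).
$$

Here $m$ is a tuple of independent uniform messages, $m^{(j)}$ is the part of it that receiver $j$ demands, and $W$ is a discrete memoryless channel. A converse is a lower bound on the optimal value of BC.

Jose and Kulkarni [1] proposed to derive converses by relaxing such problems to linear programs. In the point-to-point setting their relaxation recovers and improves well-known finite blocklength converses, and it is asymptotically tight. They also formulated a relaxation for networks, denoted LPN, and raised the prospect of a unified theory of converses based on LP duality.

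LPN is only the first step of the lift-and-project method. Multiplying more constraints gives the Sherali–Adams hierarchy [2], whose $k$-th level $\mathrm{LP}_k$ describes the joint behavior of any $k$ entries of the encoding and decoding tables. This hierarchy is eventually exact, and there are many relaxations outside it. A failure of LPN therefore says little about the method as a whole. We ask how large a linear program must be in order to prove a network converse.

### A. Main Results

Let $\mathcal C$ be the capacity region and $\mathcal S$ Sato's outer bound [3]. For a sequence of levels $k=(k_n)$, let $\mathcal R_k$ be the closure of the set of rates at which $\mathrm{OPT}(\mathrm{LP}_{k_n})\to0$. Thus $\mathcal R_k$ is the outer bound that these levels prove.

1. **Every broadcast network** (Theorem 4.3(a)). If $K+1\le k_n=o(n^2/\log n)$, then $\mathcal R_k=\mathcal S$.

2. **Tightness at a polynomial level** (Theorem 5.2 and Corollary 5.3). If $k_n/n^3\to\infty$, then $\mathcal R_k=\mathcal C$ for the binary symmetric and erasure broadcast channels with private messages. The same holds for every two-receiver degraded channel whose stronger output is deterministic. For the binary symmetric channel, the hierarchy thus passes from Sato's bound to the capacity region between levels $n^2/\log n$ and $n^3$.

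3. **Every deterministic network** (Theorem 4.3(b)). If $K+1\le k_n=e^{o(n)}$, then $\mathcal R_k$ is the cut-set region. This region can exceed $\mathcal C$ with two receivers, and by a factor of order $\log K$ with $K$ receivers.

4. **Every LP relaxation** (Theorem 6.1). Consider relaxations that must work however the messages and channel outputs are labelled. Improving on Sato's bound then requires a size superpolynomial in that of LPN. For deterministic networks it requires size $\exp(e^{\Omega(n)})$.

The negative results rest on a construction of feasible points of $\mathrm{LP}_k$ from a Poisson process whose intensity is a *signed* measure. The positive result replaces the usual identification of an auxiliary random variable by a procedure that reads polynomially many entries of the code.

### B. Relation to Earlier Work

Matthews [4] identified the meta-converse [5] with the LP over non-signaling codes, and LPN is the multi-terminal version of that program. Fawzi and Fermé [6] studied it for broadcast channels with private messages and showed that it gives the true capacity region when the channel is deterministic.

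The closest work is that of Yao and Jafar [7], who proved that the non-signaling capacity region with private messages is $\mathcal S$. Their theorem is the case of our first result in which one entry per terminal is considered. We use their idea of accepting an output when it is jointly typical with a random codeword, and their estimate (3) below. What is new is a construction that remains consistent over polynomially or exponentially many entries. We know of no earlier results on the higher levels, or on general LP relaxations, for memoryless broadcast channels.

We also borrow several ideas from other areas. Signed measures are a known way to represent non-signaling correlations [8]. Masking counts with Gaussian noise comes from differential privacy, where $n^2$ queries is also a natural limit [9]. Tilting one coordinate at a time by sampled conditional expectations comes from work on computational concentration of measure [10]. The inequality we prove in this way is of the image-size type [11]. Our model of general LP relaxations is that of [12], and we pass to it through the lifting theorem of Kothari, Meka and Raghavendra [13]. The capacity regions in our second result are classical [14]–[16]. Our contribution there is to show that a polynomial level of the hierarchy proves them.

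### C. Outline

Section II collects notation and cited results. Section III defines the hierarchy and explains how we bound its value. Section IV constructs feasible points, and Section V proves the converse at level $O(n^3)$. Section VI treats arbitrary LP relaxations and gives examples. Section VII concludes. Auxiliary proofs are in the appendices.

## II. Preliminaries

### A. Notation

Logarithms are natural, and $h$ is the binary entropy function. We write $p*q=p(1-q)+q(1-p)$. The channel $W$ has input alphabet $\mathcal X$, output alphabets $\mathcal Y_1,\dots,\mathcal Y_K$ and marginals $W_1,\dots,W_K$. All alphabets are finite and have at least two letters. The channel is *deterministic* if every output is a function of the input.

There are finitely many messages, each demanded by at least one receiver. Message $e$ takes $M_e=\lceil \exp(nR_e)\rceil$ values, and $\mathcal M$ is the set of message tuples. For a nonempty set $J$ of receivers, $M(J)$ is the product of the $M_e$, and $R(J)$ the sum of the $R_e$, over the messages demanded by some receiver in $J$.

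For an input distribution $P$, let
$$I_J(P)=\min_{\widetilde W} I(P,\widetilde W),$$
where $\widetilde W$ ranges over the channels from $\mathcal X$ to $\prod_{j\in J}\mathcal Y_j$ with marginals $W_j$. This is a continuous function of $P$. Sato's region is the closed set
$$\mathcal S=\bigcup_P\{R\ge0:\ R(J)\le I_J(P)\text{ for all nonempty }J\}.$$
For a deterministic channel, $I_J(P)=H(Y_J)$ and $\mathcal S$ is the cut-set region.

### B. Nonnegative rank and lifting

The nonnegative rank of a matrix is the least number of nonnegative rank-one matrices that sum to it. For $\Phi:\{\pm1\}^T\to[0,\infty)$, let $\deg\Phi$ be its degree as a multilinear polynomial. Let $\deg_+\Phi$ be the least $d$ such that $\Phi$ is a sum of nonnegative functions of at most $d$ variables each. For $u,v\in\{0,1\}^b$, put $\chi(u,v)=(-1)^{u_1+v_1+\sum_iu_iv_i}$.

**Theorem 2.1 ([13]).** *There are absolute constants $c_0,C_0>0$ with the following property. If $\Phi:\{\pm1\}^T\to[0,\infty)$ has mean one and $b\ge C_0\log T$, then the matrix*
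$$\big[\Phi\big(\chi(u^1,v^1),\dots,\chi(u^T,v^T)\big)\big]_{u,v\in(\{0,1\}^b)^T}$$
*has nonnegative rank at least $2^{c_0b(\deg_+(\Phi+1/T)-8\deg\Phi)}$.*

## III. The Lift-and-Project Hierarchy

### A. The linear programs

We view a code $\mathbf c=(f,g_1,\dots,g_K)$ as a table. It has an *encoder entry* for each $m\in\mathcal M$, with value $f(m)$. It has a *decoder entry* for each pair $(j,y)$ with $y\in\mathcal Y_j^n$, with value $g_j(y)$.

For each set $S$ of at most $k$ entries and each assignment $a$ of values to $S$, introduce a variable $\pi_S(a)$. It stands for the product of the indicators that the entries of $S$ take these values. For $y=(y_1,\dots,y_K)$, let $S(m,y)=\{m,(1,y_1),\dots,(K,y_K)\}$. For $k\ge K+1$, lifting and linearizing gives

$$
\begin{aligned}
\mathrm{LP}_k\qquad\min_\pi\quad&\frac1{|\mathcal M|}\sum_{m,x,y}W^n(y|x)\,\pi_{S(m,y)}\big(f(m)=x,\ g_j(y_j)\ne m^{(j)}\text{ for some }j\big)\\
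\text{s.t.}\quad&\pi_S\text{ is a probability distribution for each }|S|\le k,\\
&\pi_{S'}\text{ is the marginal of }\pi_S\text{ whenever }S'\subseteq S.
\end{aligned}
$$

We call a feasible point a *pseudo-code of level $k$* and write $\mathrm{err}(\pi)$ for its objective value. We write $\mathrm{err}(\mathbf c)$ for the error probability of a code. Every code is a pseudo-code, so $\mathcal C\subseteq\mathcal R_k$. The size of $\mathrm{LP}_k$ is $e^{O(nk)}$.

The program LPN of [1] keeps only the sets $S$ with at most one entry per terminal. Its further inequalities, obtained by multiplying variable bounds, say that certain events have nonnegative probability under $\pi_S$, so they hold automatically. Hence
$$\mathrm{OPT}(\mathrm{BC})\ge\mathrm{OPT}(\mathrm{LP}_k)\ge\mathrm{OPT}(\mathrm{LPN}).$$

### B. Duality and experiments

Call a function of the code *$k$-local* if it is a sum of functions that each depend on at most $k$ entries. The dual of $\mathrm{LP}_k$ seeks the largest $\epsilon$ for which $\mathrm{err}(\mathbf c)-\epsilon$ is such a sum with all terms nonnegative.

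It is convenient to describe lower bounds through experiments. An *experiment* is a finite randomized procedure that reads at most $k$ entries of the code, possibly adaptively. Its *transcript* lists its random choices and the values that it reads.

**Lemma 3.1.** *Let $\pi$ be a pseudo-code of level $k$.*

*(i) There is a unique linear functional $\tilde{\mathbb E}$ on $k$-local functions that, for each $S$, agrees with expectation under $\pi_S$ on functions of the entries in $S$.*

*(ii) For any experiment, applying $\tilde{\mathbb E}$ to the probability of each transcript, viewed as a function of the code, gives a probability distribution on transcripts.*

*The same holds for LPN, for functions and experiments that involve at most one entry per terminal.*

The proof is in Appendix A. We refer to the distribution in (ii) as running the experiment on $\pi$.

An inequality that holds for all codes may fail for pseudo-codes. We therefore use only three kinds of steps, each justified by Lemma 3.1.

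- An *identity* between expectations in experiments holds for $\pi$ if it holds for every code.
- An inequality holds for $\pi$ if its slack is a sum of nonnegative functions of at most $k$ entries.
- Within one experiment, the ordinary inequalities of probability theory apply.

### C. The first level

The following converse is proved in [7] for private messages. We give a proof for general demands, which also illustrates the method of Section V.

**Proposition 3.2.** *If $\mathrm{OPT}(\mathrm{LPN})\to0$ along a sequence of blocklengths, then $R\in\mathcal S$. In particular, $\mathcal R_k\subseteq\mathcal S$ whenever $k_n\ge K+1$.*

*Proof:* Let $\pi$ be feasible. Fix $J$ and a channel $\widetilde W$ with marginals $W_j$, $j\in J$. Draw $m$, read $X=f(m)$, draw $Y_J\sim\widetilde W^n(\cdot|X)$, and read $g_j(Y_j)$ for $j\in J$. Let $G$ be the event that all these receivers are correct. The error probability of one receiver depends only on its marginal channel, so $\Pr[G^c]\le K\,\mathrm{err}(\pi)$.

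Let $P$ be the average distribution of the letters of $X$, and let $\nu=P\widetilde W$. Put
$$\rho=M(J)\,\nu^n(Y_J)/\widetilde W^n(Y_J|X).$$
For fixed $y_J$, at most a fraction $1/M(J)$ of the tuples $m$ agree with all the values $g_j(y_j)$. This statement involves only the entries $(j,y_j)$, so $\mathbb E[\rho\mathbb 1_G]\le1$. Also $\mathbb E[\rho/M(J)]\le1$.

Apply Jensen's inequality to the variable that equals $\rho$ on $G$ and $\rho/M(J)$ on $G^c$. This gives
$$(1-K\,\mathrm{err}(\pi))\log M(J)\le nI(P,\widetilde W)+\log2.$$
The distribution $P$ depends on neither $J$ nor $\widetilde W$. Minimize over $\widetilde W$ and pass to a subsequence along which $P$ converges. ∎

## IV. Feasible Points of the Hierarchy

### A. A construction from signed Poisson processes

In the next lemma, $X$ is a random codeword and $\mathcal A$ is the set of decoder entries that accept it. The set $\mathcal B$ is a background in which $\mathcal A$ will be hidden. For a set $A$ of decoder entries, $J(A)$ denotes the set of receivers that appear in it.

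**Lemma 4.1.** *Let $X\in\mathcal X^n$ and a set $\mathcal A$ of decoder entries be jointly distributed, and let $\mathcal B$ be another random set of decoder entries. Suppose that*
$$M(J(A))\,\Pr[\mathcal A\cap S=A]\le\sigma\Pr[\mathcal B\cap S=A]\tag{1}$$
*for every set $S$ of at most $k$ decoder entries and every nonempty $A\subseteq S$. Given $(X,\mathcal A)$, draw $Y\sim W^n(\cdot|X)$, and let $\delta=\Pr[(j,Y_j)\notin\mathcal A\text{ for some }j]$. Then, for every $\tau>0$,*
$$\mathrm{OPT}(\mathrm{LP}_k)\le\delta+e^{-\tau}+k\tau\sigma.$$

*Proof:* A *partial code* is an assignment of values to some set of entries, called its domain. Let $a(m,A)$ be the partial code with domain $A$ that gives each $(j,y)\in A$ the value $m^{(j)}$. Let $a^+(m,x,A)$ extend it by setting $f(m)=x$. Write $[a]$ for the unit mass at $a$. With $\eta=k\tau\sigma$, define a signed measure on partial codes by
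$$
\Lambda=\tau\sum_{m}\mathbb E\Big([a^+(m,X,\mathcal A)]-[a(m,\mathcal A)]\Big)+\frac\eta{|\mathcal M|}\sum_m\mathbb E\,[a(m,\mathcal B)].\tag{2}
$$
For a set $S$ of at most $k$ entries, let $\Lambda_S$ be the image of $\Lambda$ under restriction to $S$, with the mass at the empty partial code discarded.

*Step 1: $\Lambda_S$ is nonnegative.* If the encoder entry $m$ is not in $S$, its two terms in the first sum cancel. So at most $k$ negative terms remain.

These terms charge only partial codes of the form $a(m,A)$, with $A\subseteq S$ nonempty. The negative mass at such a partial code is at most $k\tau\Pr[\mathcal A\cap S=A]$. A fraction $1/M(J(A))$ of the tuples $m'$ satisfy $a(m',A)=a(m,A)$. The last sum in (2) therefore contributes $\eta\Pr[\mathcal B\cap S=A]/M(J(A))$, which is at least as large by (1).

*Step 2: the pseudo-code.* For each nonempty partial code $a$ on $S$, take an independent Poisson number of copies of $a$, with mean $\Lambda_S(a)$. Each entry of $S$ independently picks a uniformly random copy whose domain contains it, and takes the value given by that copy. If there is no such copy, it takes a fixed default value. Let $\pi_S$ be the resulting distribution.

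Let $S'\subseteq S$. Restricting the copies to $S'$ and dropping the empty ones gives independent Poisson counts with means $\Lambda_{S'}$. Hence $\pi_{S'}$ is the marginal of $\pi_S$, and $\pi$ is feasible.

*Step 3: the objective value.* Take $S=S(m,y)$. The number of copies whose domain contains the encoder entry $m$ is Poisson with mean $\tau$. Each of them is distributed as the restriction of $a^+(m,X,\mathcal A)$. The number of other copies is independent of these and has mean at most $\eta$.

With probability at least $(1-e^{-\tau})e^{-\eta}$, there is a copy of the first kind and none of the second. In that case every copy gives only correct values to decoder entries. All receivers are then correct if the copy picked by entry $m$ covers all $K$ decoder entries. Thus
$$\pi_S\big(f(m)=x,\text{ all correct}\big)\ge(1-e^{-\tau})e^{-\eta}\Pr\big[X=x,\ (j,y_j)\in\mathcal A\ \forall j\big].$$
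Multiply by $W^n(y|x)$, sum over $x$ and $y$, and average over $m$. We get $1-\mathrm{err}(\pi)\ge(1-e^{-\tau})e^{-\eta}(1-\delta)$, which implies the claim. ∎

### B. The regions obtained at low levels

For a noisy channel, the answers to many typicality tests could reveal the codeword, and (1) would then fail. We prevent this by adding noise to the tests. The next lemma, proved in Appendix A, bounds what the noisy tests reveal.

**Lemma 4.2.** *Let $L$ be a real matrix, $v$ a vector, $s,w>0$, and $\Xi,\Xi'$ independent standard Gaussian vectors. For every Borel set $E$,*
$$\Pr[Lv+w\Xi\in E]\le\exp\Big(\frac{\|v\|^2}{2s^2}+\frac{s^2\|L\|_F^2}{2w^2}\Big)\Pr[sL\Xi'+w\Xi\in E].$$

**Theorem 4.3.** *Let $R=(1-\epsilon)R'$ with $R'\in\mathcal S$ and $0<\epsilon<1$. There is a $c>0$ such that $\mathrm{OPT}(\mathrm{LP}_{k_n})\to0$ at rate $R$ in each of the following cases.*

*(a) $k_n=\lfloor cn^2/\log n\rfloor$.*

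*(b) $W$ is deterministic and $k_n=\lfloor e^{cn}\rfloor$.*

*Consequently, $\mathcal R_k=\mathcal S$ if $K+1\le k_n=o(n^2/\log n)$. For deterministic $W$, this holds whenever $K+1\le k_n=e^{o(n)}$.*

*Proof:* A receiver that demands only messages of rate zero never errs, and we delete it. There is then a $P$ with $R(J)<I_J(P)$ for all nonempty $J$. Let $X\sim P^n$.

Identify $x\in\mathcal X^n$ with the array $(\mathbb 1\{x_i=a\})_{i,a}\in\mathbb R^{n\times\mathcal X}$, which has squared norm $n$. For a decoder entry $q=(j,y)$, define a linear map $L_q$ by
$$(L_qv)(a,b)=\sum_{i:\,y_i=b}v(i,a),\qquad a\in\mathcal X,\ b\in\mathcal Y_j.$$
Then $L_qx/n$ is the joint type of $(x,y)$. Call $q$ *typical for $x$* if $\|L_qx-nP\times W_j\|_\infty\le3\zeta n$.

For a fixed $y_J$, the probability that $(X,y_J)$ has joint type $Q$ is at most $e^{-nI_Q(X;Y_J)}$. Consider the minimum of $I_Q(X;Y_J)$ over those $Q$ whose $(X,Y_j)$ marginals are within $3\zeta$ of $P\times W_j$. By compactness it tends to $I_J(P)$ as $\zeta\to0$. There are polynomially many types, so we can fix $\zeta,c_1>0$ such that, for large $n$ and all $J$ and $y_J$,
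$$M(J)\Pr\big[(j,y_j)\text{ is typical for }X\text{ for all }j\in J\big]\le e^{-c_1n}.\tag{3}$$

*Part (b).* Let $\mathcal A$ consist of those entries $(j,y)$ that are typical for $X$ and for which $y$ is the output of receiver $j$ on input $X$. Then $|\mathcal A|\le K$, and $\delta\to0$ by the law of large numbers.

Let $\mathcal B$ contain each decoder entry independently with probability $1/k$. For $|S|\le k$ and $|A|\le K$,
$$\Pr[\mathcal B\cap S=A]\ge k^{-K}(1-1/k)^k\ge k^{-K}/4.$$
By (3), condition (1) holds with $\sigma=4k^Ke^{-c_1n}$. Apply Lemma 4.1 with $\tau=n$ and $c<c_1/(K+1)$.

*Part (a).* We may assume $k\le n^2$. Put $w=\zeta n/(2\sqrt{\log n})$ and $s^2=w/\sqrt{k|\mathcal X|}$. Let $\Xi'$ and the $\Xi_q$ be standard Gaussian arrays, independent of each other and of $X$. Define
$$\mathcal E(v)=\{q=(j,y):\ \|L_qv+w\Xi_q-nP\times W_j\|_\infty\le2\zeta n\},$$
and set
$$\mathcal A=\{q\in\mathcal E(X):\ q\text{ is typical for }X\},\qquad\mathcal B=\mathcal E(s\Xi').$$
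Since $w=o(n)$, the law of large numbers gives $\delta\to0$.

Fix $S$, $A$ and $x$. The probability $\Pr[\mathcal A\cap S=A\mid X=x]$ is zero unless every $q\in A$ is typical for $x$, so suppose that this is the case. An entry that is not typical for $x$ lies in $\mathcal E(x)$ with probability at most $e^{-\zeta^2n^2/(2w^2)}=n^{-2}$. Different entries are tested independently, so
$$\Pr[\mathcal A\cap S=A\mid X=x]\le(1-n^{-2})^{-k}\Pr[\mathcal E(x)\cap S=A]\le4\Pr[\mathcal E(x)\cap S=A].$$

Stack the maps $L_q$, $q\in S$, into one matrix $L$. Each $L_q$ has $n|\mathcal X|$ entries equal to one and the rest zero, so $\|L\|_F^2\le kn|\mathcal X|$. Lemma 4.2 and the choice of $s$ give
$$\Pr[\mathcal E(x)\cap S=A]\le e^{n\sqrt{k|\mathcal X|}/w}\,\Pr[\mathcal B\cap S=A].$$
Averaging over $x$ and using (3), we obtain (1) with
$$\sigma=4\exp\Big(-c_1n+\frac2\zeta\sqrt{|\mathcal X|\,k\log n}\Big).$$
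If $k\le cn^2/\log n$ and $c$ is small, then $\sigma\le4e^{-c_1n/2}$. Apply Lemma 4.1 with $\tau=n$.

The statements about $\mathcal R_k$ follow from monotonicity in the level and Proposition 3.2. ∎

## V. Converses at a Polynomial Level

The classical converse for degraded channels conditions on part of the output sequence. The resulting conditional probabilities depend on exponentially many entries of the code, so that proof is not available in $\mathrm{LP}_k$. We replace them by two kernels that an experiment can compute.

### A. A local tensorization lemma

Let $V$ be a channel from $\mathcal Y$ to $\mathcal Z$. Let $\mu$ and $\nu$ be positive distributions on these alphabets, let $\alpha,\beta>0$, and put
$$d=\max_P\big[\beta D(PV\|\nu)-\alpha D(P\|\mu)\big].$$
A *test* is a randomized procedure that takes $z\in\mathcal Z^n$, reads at most $r$ entries, and returns a number $\ell(z)\in[0,\theta]$.

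Fix an integer $N\ge1$. For $y\in\mathcal Y^n$, $z\in\mathcal Z^n$ and $i\le n$, define a function on $\mathcal Z$ by
$$\psi_i(a)=\frac1N\sum_{l=1}^N\ell\big(z_{<i},\,a,\,z^{(l)}_{>i}\big),$$
where $z^{(l)}_{>i}$ is obtained by passing $y_{>i}$ through $V$. The randomness for $V$ and for the test is independent across pairs $(i,l)$. It is drawn in advance as a *seed*, in which each use of $V$ is a random map from $\mathcal Y$ to $\mathcal Z$. Given the code and the seed, $\psi_i$ depends only on $(z_{<i},y_{>i})$.

Write $V\psi_i(b)=\sum_aV(a|b)\psi_i(a)$. Define distributions
$$F_i(a)=\frac{\nu(a)e^{-\psi_i(a)/\beta}}{\phi_i},\qquad B_i(b)=\frac{\mu(b)e^{-V\psi_i(b)/\alpha}}{\phi_i'},$$
where $\phi_i$ and $\phi_i'$ are normalizing constants, and set
$$F(z|y)=\prod_iF_i(z_i),\qquad B(y|z)=\prod_iB_i(y_i).$$
Both are positive stochastic kernels. The first is sampled in the order $i=1,\dots,n$ and the second in the reverse order. Sampling $Z\sim F(\cdot|y)$ takes at most $nN|\mathcal Z|r$ reads, and these reads determine both $F(Z|y)$ and $B(y|Z)$.

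**Lemma 5.1.** *Suppose that an experiment with at most $k_0$ reads produces $Y\in\mathcal Y^n$ and selects a test. It then draws a fresh seed, $Z\sim F(\cdot|Y)$ and $Z^\circ\sim V^n(\cdot|Y)$. On any pseudo-code of level at least $k_0+(n+2)N|\mathcal Z|r$,*
$$\mathbb E\Big[\beta\log\frac{F(Z|Y)}{\nu^n(Z)}-\alpha\log\frac{B(Y|Z)}{\mu^n(Y)}\Big]+\mathbb E\,\ell(Z)\le nd+\mathbb E\,\ell(Z^\circ)+n\theta\sqrt{|\mathcal Z|/N},$$
*where the two displayed runs of the test use fresh randomness.*

*Proof:* The Gibbs variational principle gives
$$-\beta\log\phi_i\le\beta D(B_iV\|\nu)+\langle B_i,V\psi_i\rangle,\qquad-\alpha\log\phi_i'=\alpha D(B_i\|\mu)+\langle B_i,V\psi_i\rangle.$$
Hence $\alpha\log\phi_i'-\beta\log\phi_i\le d$. On every transcript, therefore,
$$\beta\log\frac{F(Z|Y)}{\nu^n(Z)}-\alpha\log\frac{B(Y|Z)}{\mu^n(Y)}\le nd+\sum_{i=1}^n\big[V\psi_i(Y_i)-\psi_i(Z_i)\big].\tag{4}$$

Let $a_i=\mathbb E\,\ell(Z_{\le i},Z^\circ_{>i})$. Let $\psi_i'$ be computed from the same $(Z_{<i},Y_{>i})$ as $\psi_i$, but with fresh randomness. For every code, the randomness used in $\psi_i$ is independent of $(Y,Z_{<i})$. So the following identities hold for every code, and hence for the pseudo-code:
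$$\mathbb E\,V\psi_i(Y_i)=a_{i-1},\qquad\mathbb E\,\psi_i'(Z_i)=a_i,\qquad\mathbb E\big(\psi_i(a)-\psi_i'(a)\big)^2=\frac1N\mathbb E(\xi-\xi')^2.$$
Here $\xi$ and $\xi'$ are the first test values in $\psi_i(a)$ and $\psi_i'(a)$. Since $|\xi-\xi'|\le\theta$,
$$\mathbb E\big[\psi_i'(Z_i)-\psi_i(Z_i)\big]\le\Big(\sum_a\mathbb E\big(\psi_i(a)-\psi_i'(a)\big)^2\Big)^{1/2}\le\theta\sqrt{|\mathcal Z|/N}.$$
The $i$-th term of the sum in (4) thus has expectation at most $a_{i-1}-a_i+\theta\sqrt{|\mathcal Z|/N}$. The sum telescopes, with $a_0=\mathbb E\,\ell(Z^\circ)$ and $a_n=\mathbb E\,\ell(Z)$. ∎

### B. A finite blocklength converse for degraded channels

**Theorem 5.2.** *Let $K\ge2$, let receiver $t$ demand a private message $m_t$, and suppose that $W_{t+1}=W_tV_t$ for channels $V_1,\dots,V_{K-1}$. Choose weights $0<\lambda_1\le\dots\le\lambda_K=1$ and positive distributions $\mu_t$ on $\mathcal Y_t$. Put*
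$$\Delta=\lambda_1\max_xD(W_1(\cdot|x)\|\mu_1)+\sum_{t=1}^{K-1}d_t,\qquad d_t=\max_P\big[\lambda_{t+1}D(PV_t\|\mu_{t+1})-\lambda_tD(P\|\mu_t)\big].$$
*Let $\Gamma=\log|\mathcal M|+n\sum_t\log|\mathcal Y_t|$ and $\bar y=\max_t|\mathcal Y_t|$. For every integer $N\ge1$ and every $k\ge2K^2\bar y\,nN$,*
$$\mathrm{OPT}(\mathrm{BC})\ge\mathrm{OPT}(\mathrm{LP}_k)\ge\frac{\sum_t\lambda_t\log M_t-n\Delta-\log2}{K\Gamma}-Kn\sqrt{\frac{\bar y}N}.\tag{5}$$

*Proof:* Let $\pi$ be a pseudo-code of level $k$.

*Step 1: the experiment.* Given $m$, define a test $\ell_t$ on $\mathcal Y_t^n$ as follows. It passes its argument successively through $V_t,\dots,V_{K-1}$, which gives an output for each receiver $s\ge t$. It returns $\Gamma$ times the number of these receivers that err. This test reads at most $K$ entries, takes values in $[0,K\Gamma]$, and depends on $m$ only through $m_t,\dots,m_K$.

For $1\le t<K$, let $F^{(t)}$ and $B^{(t)}$ be the kernels of Section V-A for the test $\ell_{t+1}$ and
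$$(V,\mu,\nu,\alpha,\beta)=(V_t,\mu_t,\mu_{t+1},\lambda_t,\lambda_{t+1}),$$
with independent seeds. Put $F^{(0)}=W_1^n$.

Draw $m$ and read $Y_0=f(m)$. For $t=1,\dots,K$, draw the sequence $Y_t\sim F^{(t-1)}(\cdot|Y_{t-1})$ and read $g_t(Y_t)$. The level $k$ suffices for this experiment and for each use of Lemma 5.1 below. Let $p_t=\Pr[g_t(Y_t)\ne m_t]$, and let $G_t$ be the event that receivers $t,\dots,K$ are all correct.

*Step 2: a counting inequality.* For $1\le t\le K$, define
$$\rho_t=M_t\cdots M_K\ \frac{\mu_K^n(Y_K)\prod_{s=t}^{K-1}B^{(s)}(Y_s|Y_{s+1})}{\prod_{s=t}^KF^{(s-1)}(Y_s|Y_{s-1})}.$$
We claim that $\mathbb E[\rho_t\mathbb 1_{G_t}]\le1$. For $t\ge2$, a fixed code and fixed seeds, this expectation equals
$$\sum_{m_t,\dots,m_K}\ \sum_{y_t,\dots,y_K}\mu_K^n(y_K)\prod_{s=t}^{K-1}B^{(s)}(y_s|y_{s+1})\prod_{s=t}^K\mathbb 1\{g_s(y_s)=m_s\}.\tag{6}$$
The kernel $B^{(s)}$ depends on $m$ only through $m_{s+1},\dots,m_K$. Summing in the order $m_t,y_t,m_{t+1},y_{t+1},\dots$ shows that (6) equals one. This is an identity, so it holds for $\pi$.

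For $t=1$, the expectation is (6) without the terms in which $W_1^n(y_1|f(m))=0$. Each omitted term is a nonnegative function of at most $k$ entries, so the claim holds in this case too.

The kernels in the numerator of $\rho_t$ are at most one, and the reciprocal of its denominator has expectation at most $\prod_s|\mathcal Y_s|^n$. Hence $\mathbb E[\rho_te^{-\Gamma}]\le1$. Apply Jensen's inequality to the variable that equals $\rho_t$ on $G_t$ and $\rho_te^{-\Gamma}$ elsewhere. We get
$$\mathbb E\log\rho_t\le\log2+\Gamma\sum_{s=1}^Kp_s.\tag{7}$$

Multiply (7) by $\lambda_t-\lambda_{t-1}$, with $\lambda_0=0$, and sum over $t$. These coefficients are nonnegative and sum to one. Inserting the terms $\lambda_t\log\mu_t^n(Y_t)$, which telescope, gives
$$\sum_t\lambda_t\log M_t\le\log2+\lambda_1\mathbb E\log\frac{W_1^n(Y_1|Y_0)}{\mu_1^n(Y_1)}+\sum_{t=1}^{K-1}A_t+\Gamma\sum_{t=1}^Kp_t,\tag{8}$$
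where
$$A_t=\mathbb E\Big[\lambda_{t+1}\log\frac{F^{(t)}(Y_{t+1}|Y_t)}{\mu_{t+1}^n(Y_{t+1})}-\lambda_t\log\frac{B^{(t)}(Y_t|Y_{t+1})}{\mu_t^n(Y_t)}\Big].$$

*Step 3: tensorization.* If $Y^\circ\sim V_t^n(\cdot|Y_t)$, the definition of the tests gives $\mathbb E\,\ell_{t+1}(Y^\circ)=\mathbb E\,\ell_t(Y_t)-\Gamma p_t$. By Lemma 5.1,
$$A_t+\Gamma p_t\le nd_t+\mathbb E\,\ell_t(Y_t)-\mathbb E\,\ell_{t+1}(Y_{t+1})+nK\Gamma\sqrt{\bar y/N}.$$
Sum over $t<K$ and use $\mathbb E\,\ell_K(Y_K)=\Gamma p_K$. This gives
$$\sum_{t=1}^{K-1}A_t+\Gamma\sum_{t=1}^Kp_t\le n\sum_{t=1}^{K-1}d_t+\mathbb E\,\ell_1(Y_1)+nK^2\Gamma\sqrt{\bar y/N}.\tag{9}$$

In the test $\ell_1(Y_1)$, each receiver sees the codeword through its true marginal channel. Hence $\mathbb E\,\ell_1(Y_1)\le K\Gamma\,\mathrm{err}(\pi)$. The expectation displayed in (8) is at most $n\max_xD(W_1(\cdot|x)\|\mu_1)$. Substituting these bounds and (9) in (8) proves (5). ∎

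At fixed rates, $\Gamma=\Theta(n)$. If $\sum_t\lambda_tR_t>\Delta$, the bound (5) stays away from zero when $N$ is a large constant multiple of $n^2$, that is, at level $O(n^3)$. Appendix B chooses the weights and distributions that give the following corollary.

**Corollary 5.3.** *Consider private messages over any of the following channels.*

*(i) Binary symmetric marginals with crossover probabilities $0<\delta_1<\dots<\delta_K<1/2$.*

*(ii) Erasure marginals with erasure probabilities $0<e_1\le\dots\le e_K<1$.*

*(iii) A two-receiver degraded channel in which $W_1$ is deterministic.*

*For every $R\notin\mathcal C$ there is an integer $C$ such that $\liminf_n\mathrm{OPT}(\mathrm{LP}_{Cn^3})>0$. Hence $\mathcal R_k=\mathcal C$ whenever $k_n/n^3\to\infty$.*

*Remark V.1 (The transition is strict):* In case (i), let $C_t=\log2-h(\delta_t)$. The point with $R_K=C_K$, $R_1=C_1-C_K$ and all other rates zero lies in $\mathcal S$. It is not in $\mathcal C$, where $R_K=C_K$ forces the other rates to vanish [15], [16]. So the regions in Theorem 4.3(a) and Corollary 5.3 differ.

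## VI. Arbitrary Linear Programming Relaxations

### A. A lower bound on size

For a single fixed instance, the one inequality $\mathrm{err}\ge\mathrm{OPT}(\mathrm{BC})$ is an exact relaxation. A lower bound on size must therefore concern a family of instances. Our family consists of relabellings of one instance.

A *naming* $\iota$ assigns a distinct binary string of a given length to each entry, that is, to each message tuple and each received sequence. A *named code* $\mathbf d$ has one table per terminal, with a value for every string of that length. Together they determine an ordinary code $\mathbf d\circ\iota$. The optimal error probability is the same under all namings.

Following [12], an *LP relaxation of size $r$* consists of:

- a polyhedron $\mathcal P$, in any dimension, described by $r$ inequalities and any number of equations;
- a point $p_{\mathbf d}\in\mathcal P$ for each named code;
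- an affine function $w_\iota$ for each naming, with $w_\iota(p_{\mathbf d})=\mathrm{err}(\mathbf d\circ\iota)$.

Its value under $\iota$ is $\inf_{\mathcal P}w_\iota$. The relaxation may depend arbitrarily on $W$, $n$ and the rates. With names of length $O(n^2)$, LPN is such a relaxation of size $e^{O(n^2)}$, and it excludes every point outside $\mathcal S$ under every naming.

**Theorem 6.1.** *Let $R=(1-\epsilon)R'$ with $R'\in\mathcal S$ and $0<\epsilon<1$. There are $c>0$, a name length $O(n^2)$ and a sequence $\epsilon_n\to0$ such that the following hold for large $n$.*

*(a) Every LP relaxation of size at most $\exp(cn^3/\log n)$ has value below $\epsilon_n$ under some naming.*

*(b) If $W$ is deterministic, the same is true up to size $\exp(e^{cn})$.*

Part (a) covers every relaxation whose size is polynomial in that of LPN. Among these, LPN already gives the best rate region, for every broadcast network.

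*Proof:* Let $k=k_n$ be the level from the corresponding part of Theorem 4.3, and let $\pi$ be optimal for $\mathrm{LP}_k$.

Choose $t=O(n)$ and a surjection from $\{\pm1\}^t$ onto the value set of each terminal. Let $T$ be $t$ times the number of entries, so that $\log T=\Theta(n)$. Each $z\in\{\pm1\}^T$ then describes a code $\mathbf c_z$. Put
$$\epsilon_n=\mathrm{OPT}(\mathrm{LP}_k)+2/T,\qquad\Phi(z)=\mathrm{err}(\mathbf c_z)-\epsilon_n,\qquad b=\lceil C_0\log T\rceil.$$
Then $\epsilon_n\to0$ and $\deg\Phi\le(K+1)t$. A name will consist of the index of an entry followed by $t$ strings of $b$ bits. Its length is $O(n^2)$.

Suppose that a relaxation of size $r$ has value at least $\epsilon_n$ under every naming. Then $\Phi\ge0$. By Farkas' lemma, each $w_\iota-\epsilon_n$ agrees on $\mathcal P$ with a nonnegative combination of the constant one and the $r$ slacks. So the matrix
$$\big[\mathrm{err}(\mathbf d\circ\iota)-\epsilon_n\big]_{\iota,\mathbf d}\tag{10}$$
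has nonnegative rank at most $r+1$.

Index the $T$ coordinates by pairs $(q,i)$, where $q$ is an entry and $i\le t$. For $u\in(\{0,1\}^b)^T$, let $\iota_u$ give entry $q$ the name $(q,u^{q,1},\dots,u^{q,t})$. For $v\in(\{0,1\}^b)^T$, let $\mathbf d_v$ give the name $(q,s^1,\dots,s^t)$ the value described by $(\chi(s^i,v^{q,i}))_{i\le t}$, in the table of the terminal to which $q$ belongs. Its other values are arbitrary. The element of (10) at $(\iota_u,\mathbf d_v)$ is then $\Phi\big((\chi(u^{q,i},v^{q,i}))_{q,i}\big)$. Thus the matrix of Theorem 2.1 for $\Phi$ has nonnegative rank at most $r+1$.

Now fix one binary description of each value. Every function of at most $k$ coordinates of $z$ becomes a function of at most $k$ entries of the code, and $\tilde{\mathbb E}\Phi=-2/T$. In particular $\Phi$ is not identically zero, so its mean $\bar\Phi$ lies in $(0,1]$. Hence $\tilde{\mathbb E}[\Phi/\bar\Phi+1/T]<0$, which forces $\deg_+(\Phi/\bar\Phi+1/T)>k$.

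Theorem 2.1 now gives
$$r+1\ge2^{c_0b(k-8(K+1)t)}.$$
Since $b=\Theta(n)$ and $t=O(n)$, both parts follow. ∎

### B. Networks where the method fails

We give two deterministic networks with $\mathcal C\ne\mathcal S$. Their converses follow from Fano's inequality by standard arguments (see [17], [18] for related results), which we include for completeness. Outside these bounds the true error probability stays away from zero.

**Example VI.1 (Blackwell channel with a common message).** Let $\mathcal X=\{0,1,2\}$, $Y_1=\mathbb 1\{X=2\}$ and $Y_2=\mathbb 1\{X\ge1\}$. Receiver $j$ demands $(m_0,m_j)$. With uniform $X$, the point
$$(R_0,R_1,R_2)=\big(I(Y_1;Y_2),\,H(Y_1|Y_2),\,H(Y_2|Y_1)\big)$$
lies in $\mathcal S$. It has $R_0>0$ and sum rate $\log3$.

Fano's inequality, with $U_i=(m_0,X^{i-1})$, shows that every point of $\mathcal C$ satisfies
$$R_0\le\min_jI(U;Y_j),\qquad R_1+R_2\le H(X|U)$$
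for some $U$ with a bounded alphabet. Sum rate $\log3$ forces $X$ to be uniform and $I(U;X|Y_1)=I(U;X|Y_2)=0$. The law of $U$ is then the same given $X=0$ and $X=1$, and also given $X=1$ and $X=2$. So $U$ is independent of $X$, and $R_0=0$. The point above is therefore outside the closed set $\mathcal C$. □

**Example VI.2 (An unbounded gap).** Take a complete binary tree of height $H$. The channel input has one bit per leaf. At each vertex there is a receiver that observes the bits below it, so $K=2^{H+1}-1$. A receiver at height $t$ demands $m_0,\dots,m_t$.

A set of receivers whose highest member has height $t$ observes at least $2^t$ bits. Hence
$$R^*=(1,1,2,4,\dots,2^{H-1})\log2\in\mathcal S.$$

Now take codes with vanishing error. Let $\eta_t$ be the average of $\frac1nH(Y_v|m_0,\dots,m_t)$ over the vertices $v$ at height $t$. Fano's inequality and subadditivity give
$$\eta_0\le\log2-R_0+o(1),\qquad\eta_t\le2\eta_{t-1}-R_t+o(1).$$
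Since $\eta_H\ge0$, we obtain
$$\sum_{t=0}^H2^{-t}R_t\le\log2.\tag{11}$$
This bound is achieved by time sharing. At $R^*$ its left side equals $(1+H/2)\log2$. So every subexponential level, and every relaxation covered by Theorem 6.1(b), overestimates capacity in this direction by a factor approaching $1+H/2$. □

*Remark VI.1 (Semidefinite constraints can help):* For $H=1$, the obstruction is specific to linear programming. Add to $\mathrm{LP}_k$ the constraints $\tilde{\mathbb E}[p^2]\ge0$ for all $\lfloor k/2\rfloor$-local $p$.

The codewords that all three receivers decode correctly are the edges of a bipartite graph on $2^{n+1}$ vertices. Let $\omega_L$ count its walks with $L$ edges, where $L\ge2$ is a power of two, and note that $\omega_1=2M_0M_1(1-\mathrm{err})$. Applying Cauchy–Schwarz at the middle vertex repeatedly gives
$$\tilde{\mathbb E}\omega_L\ge(\tilde{\mathbb E}\omega_1)^L\,2^{-(n+1)(L-1)}.$$
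All edges of a walk share the same $m_0$. A walk is therefore determined, with $O(L)$ reads, by its first directed edge and the values of $m_1$ on edges $3,5,\dots,L-1$ and $L$. So $\tilde{\mathbb E}\omega_L\le M_1^{L/2}\,\tilde{\mathbb E}\omega_1$.

A level $O(L)$, independent of $n$, thus proves $R_0+\frac{L-2}{2L-2}R_1\le\log2$. This tends to (11) as $L\to\infty$.

## VII. Conclusion

For every broadcast network, the basic LP relaxation gives Sato's region, and neither $o(n^2/\log n)$ levels of lifting nor any relaxation of polynomial size gives more. Order $n^3$ levels prove the converse for the binary symmetric and erasure broadcast channels. For deterministic networks, no linear program of less than doubly exponential size improves on the cut-set bound uniformly over namings, even when the true converse takes a few lines. LP relaxations of the set of codes therefore cannot provide a tractable, universal method for network converses.

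Several questions remain open. We have not closed the gap between $n^2/\log n$ and $n^3$. We do not know whether a polynomial level is tight for every degraded broadcast channel, since the maximization defining $d_t$ ranges over all distributions on $\mathcal Y_t$, including those that no input induces. Finally, Remark VI.1 shows that semidefinite relaxations can be far stronger, and their power on general networks is unknown.

## Appendix A: Proofs of Lemmas 3.1 and 4.2

*Proof of Lemma 3.1:* Fix a reference value for each entry. Consider the indicators of partial codes that have at most $k$ entries in their domain and use no reference value. These functions are linearly independent, and those with domain inside $S$ span all functions of the entries in $S$.

On such an indicator, define $\tilde{\mathbb E}$ to be its probability under $\pi$. The marginal constraints show that $\tilde{\mathbb E}$ agrees with $\pi_S$ on a basis of the functions of $S$. This proves (i).

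The probability of a transcript is a nonnegative constant times the indicator that the code agrees with the values read. It is therefore a nonnegative function of at most $k$ entries. These functions sum to one over all transcripts, which proves (ii).

The argument uses only that the allowed sets $S$ are closed under taking subsets. It therefore applies to LPN as well. ∎

*Proof of Lemma 4.2:* Let $\Sigma=w^2I+s^2LL^\top$. At a point $u$, the ratio of the two Gaussian densities is
$$\det(\Sigma/w^2)^{1/2}\exp\Big(\frac12u^\top\Sigma^{-1}u-\frac{\|u-Lv\|^2}{2w^2}\Big).$$
The determinant is at most $\exp(s^2\|L\|_F^2/w^2)$. The quantity $u^\top\Sigma^{-1}u$ is the least squared norm of a preimage of $u$ under the matrix $[sL\ \ wI]$. One preimage is $(v/s,(u-Lv)/w)$, so
$$u^\top\Sigma^{-1}u\le\|v\|^2/s^2+\|u-Lv\|^2/w^2.$$
Integrating the resulting bound over $E$ proves the lemma. ∎

## Appendix B: Proof of Corollary 5.3

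For each $R\notin\mathcal C$, it suffices to choose weights and distributions in Theorem 5.2 with $\sum_t\lambda_tR_t>\Delta$.

*Case (i).* Write $\delta_{t+1}=\delta_t*\alpha_t$ with $0<\alpha_t<1/2$, and let $\varphi_t(u)=h(\alpha_t*h^{-1}(u))$ on $[0,\log2]$. Mrs. Gerber's lemma [15] states that $\varphi_t$ is convex. Also $\varphi_t(u)\ge u$, and $0<\varphi_t'(u)\le(1-2\alpha_t)^2$ for $u>0$.

For $s\ge0$, define
$$u_1=h(\delta_1)+sR_1,\qquad u_{t+1}=\varphi_t(u_t)+sR_{t+1}.$$
Then $u_1\le\dots\le u_K$. Increase $s$ from zero until $u_K=\log2$. We can then write $u_t=h(p_t*\delta_t)$ with $0=p_0\le p_1\le\dots\le p_K=1/2$, so that
$$sR_t=h(p_t*\delta_t)-h(p_{t-1}*\delta_t).$$
Superposition coding achieves these rates [14]. Since $R\notin\mathcal C$, we have $s<1$.

Take each $\mu_t$ uniform, $\lambda_K=1$ and $\lambda_t=\lambda_{t+1}\varphi_t'(u_t)$. By convexity, the maximum defining $d_t$ is attained at entropy $u_t$. Thus
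$$d_t=\lambda_{t+1}\big(\log2-\varphi_t(u_t)\big)-\lambda_t(\log2-u_t).$$
Summing over $t$ and adding $\lambda_1(\log2-h(\delta_1))$ gives $\Delta=s\sum_t\lambda_tR_t<\sum_t\lambda_tR_t$.

*Case (ii).* Let $\mu_t$ be the output distribution for a uniform input, and let $\lambda_t=(1-e_K)/(1-e_t)$. The channel $V_t$ keeps its input with probability $\lambda_t/\lambda_{t+1}$ and otherwise erases it. Convexity of divergence gives $d_t=0$, so $\Delta=(1-e_K)\log|\mathcal X|$.

The inequality $\sum_t\lambda_tR_t\le\Delta$ is then $\sum_tR_t/(1-e_t)\le\log|\mathcal X|$. Time sharing achieves this region, so every $R\notin\mathcal C$ violates the inequality.

*Case (iii).* Discard the letters of $\mathcal Y_1$ that never occur. Take $\mu_1$ uniform and write $\lambda=\lambda_1$. Then
$$\Delta=\max_P\big[D(PV_1\|\mu_2)+\lambda H(P)\big].$$
Replace the maximum over $P$ by a maximum over mixtures of such distributions. The objective is linear in the mixture and convex in $\mu_2$, so the minimax theorem gives
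$$\inf_{\mu_2}\Delta=\max_{U-Y_1-Y_2}\big[I(U;Y_2)+\lambda H(Y_1|U)\big].$$
By superposition coding, this is at most the maximum of $\lambda R_1+R_2$ over $\mathcal C$.

The set $\mathcal C$ is compact, convex and closed under decreasing the rates. So $R$ is strictly separated from it by a linear functional with nonnegative weights. Receiver 1 can decode $m_2$, so $\mathcal C$ is also closed under moving rate from $R_2$ to $R_1$. If the weight of $R_1$ is the larger one, raising the weight of $R_2$ to match it therefore preserves the separation. A zero weight can be increased slightly. After normalizing, we obtain $\lambda\in(0,1]$ and a $\mu_2$ with $\lambda R_1+R_2>\Delta$. ∎
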